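\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\Gr{\mathrm{Gr}}
\def\Fl{\mathrm{Fl}}

\begin{document}
\title[Closures of truncation strata of arbitrary level]{Minimal elements in closures of truncation strata of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viehmann proved that if a truncation stratum of level $1$ in a loop group meets a $\sigma$-conjugacy class, then its closure contains a short element of that class. We extend this to every level $m$, for all unramified groups in equal and mixed characteristic: the closure of a stratum of level $m$ contains, in each class that it meets, an element determined by its truncation of level $m$. We then study single irreducible components of the intersection of a stratum with a class. In level $1$ the closure of every such component contains a short element. For basic classes we prove the statement on components in all levels. We give applications to $p$-divisible groups and to the Siegel moduli space.
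\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$ and a power $q$ of $p$. We take either $F=\mathbb F_q((t))$ and $L=k((t))$, or $F=\mathbb Q_q$ and $L=W(k)[1/p]$. We write $\cO_F\subset\cO$ for the valuation rings, $\epsilon$ for the uniformizer $t$ or $p$, and $\sigma$ for the Frobenius of $L$ over $F$. Let $G$ be a connected reductive group over $\cO_F$ with a Borel pair $T\subseteq B$. Put $K=G(\cO)$ and $K_m=\ker(K\to G(\cO/\epsilon^m))$, and let $I\subseteq K$ be the Iwahori subgroup given by $B$. Let $W$ be the Weyl group, $\widetilde W$ the extended affine Weyl group, and $\Omega\subseteq\widetilde W$ the subgroup of elements of length $0$. For $b\in G(L)$ let $[b]$ be its $\sigma$-conjugacy class and $\nu_b$ its dominant Newton point. We regard the loop group $LG$ and its quotients $\Gr=LG/K$ and $\Fl=LG/I$ as perfect ind-schemes \cite{Zhu,BS}, so that closures make sense for both choices of $L$.

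\begin{definition}
Let $b\in G(L)$ and $m\geq 1$. The \emph{leaf} of $b$ and its \emph{stratum of level $m$} are
\[
C(b)=\{g^{-1}b\sigma(g)\mid g\in K\},\qquad S_m(b)=\bigcup_{g\in K}g^{-1}K_mbK_m\sigma(g).
\]
We call $b$ \emph{$m$-minimal} if $S_m(b)=C(b)$.
\end{definition}

If $b$ describes the Dieudonn\'e module of a $p$-divisible group $\mathbb X$, then $b$ is $m$-minimal exactly when $\mathbb X[p^m]$ determines $\mathbb X$. In this setting the strata of level $m$ were studied by Vasiu \cite{Va2}, and the least such $m$ by Lau, Nicole and Vasiu \cite{LNV}.

\subsection{Closures of strata of level $m$}
Let $M$ be the centralizer of $\nu_b$. An element of $\Omega_M$ is \emph{$[b]$-short} if it lies in $[b]$ and its Newton point in $M$ is $\nu_b$. For $L=k((t))$, Viehmann \cite[Theorem 1.5]{V} shows that $\overline{S_1(b)}$ contains a $[b]$-short element, and she deduces a combinatorial version in mixed characteristic. This generalizes a conjecture of Oort \cite[Conjecture 6.9]{O1} proved by Harashita \cite{Har}. Nie \cite[Theorem 1.4 and proof of Proposition 1.5]{Nie} shows that one can find a $1$-minimal element of $[b]$ in the closure; see also He \cite{He2}. For unions of Iwahori double cosets indexed by an admissible set, He and Zhou \cite[\S4]{HZ} find such a point in every connected component of the associated affine Deligne--Lusztig variety.

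These results use the fact that the strata of level $1$ are indexed by elements of $\widetilde W$. For $m\geq2$ the strata vary in continuous families. Our first theorem shows that the conclusion nevertheless holds in every level. For a union of leaves $Y\subseteq G(L)$ put
\[
X_Y(b)=\{hK\in\Gr\mid h^{-1}b\sigma(h)\in Y\}.
\]
We call $h^{-1}b\sigma(h)$ a \emph{type} of the point $hK$. The types of a point form a leaf, and we call the point $m$-minimal if its types are.

\begin{thm}\label{thmA}
Let $m\geq1$ and $b\in G(L)$. Then $\overline{S_m(b)}$ contains an $m$-minimal element of $[b]$. More precisely, if $Y\subseteq LG$ is closed, bounded and a union of strata of level $m$, then every connected component of $X_Y(b)$ contains an $m$-minimal point.
\end{thm}

The level in the conclusion is optimal. Indeed, all leaves in $[b]$ have the same dimension (Lemma \ref{lemleaf}). So if $b$ is $m$-minimal, then $\overline{S_m(b)}\cap[b]=C(b)$, and this set contains no $(m-1)$-minimal element unless $b$ is one.

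The main step is to show that $m$-minimality can be tested within the class $[b]$, although $S_m(b)$ may meet many other classes.

\begin{thm}\label{thmB}
For $m\geq 1$ and $b\in G(L)$ the following are equivalent.
\begin{enumerate}
\item $b$ is $m$-minimal.
\item $S_m(b)\cap[b]$ consists of finitely many leaves.
\item The base point of $\Gr$ is an isolated point of $X_{S_m(b)}(b)$.
\end{enumerate}
\end{thm}

For $p$-divisible groups and $m=1$ this should be compared with Oort's results in \cite{O2}. We prove Theorems \ref{thmA} and \ref{thmB} in Section \ref{secmin}.

\subsection{Irreducible components}
Let $S$ be a stratum. The intersection $S\cap[b]$ need not be irreducible, and the results above do not say whether the element found in $\overline S$ is a limit of elements of $S\cap [b]$. Our next theorem shows that it can be reached from every component.

\begin{thm}\label{thmC}
Let $S$ be a stratum of level $m$, let $X$ be an irreducible component of $X_S(b)$, and let $\overline X$ be its closure in $\Gr$.
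\begin{enumerate}
\item If $m=1$, then $\overline X$ contains a point with a $[b]$-short type. If $G$ is split, this point is $1$-minimal.
\item If $b$ is basic and $m$ is arbitrary, then $\overline X$ contains an $m$-minimal point.
\end{enumerate}
Likewise, the closure of every irreducible component of $S\cap[b]$ contains a $[b]$-short element in case \textup{(1)}, and an $m$-minimal element of $[b]$ in case \textup{(2)}.
\end{thm}

The proof is given in Sections \ref{secbasic} and \ref{secone}. Part (1) follows from a statement about arbitrary Iwahori double cosets, Proposition \ref{propiw}.

The natural common strengthening of Theorems \ref{thmA} and \ref{thmC} is that $\overline X$ contains an $m$-minimal point for all $G$, $b$ and $m$. We have neither a proof nor a counterexample. The cases left open are those in which $b$ is not basic and either $m\geq2$ or $G$ is not split.

\subsection{$p$-divisible groups and abelian varieties}
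In Section \ref{secappl} we translate these results. For instance, if $\mathbb X[p^m]$ does not determine $\mathbb X$, then infinitely many non-isomorphic groups isogenous to $\mathbb X$ have the same $p^m$-torsion. In $\mathcal A_g$, every irreducible component of the intersection of an Ekedahl--Oort stratum with a Newton stratum has a minimal point of that Newton stratum in its closure.

\section{Loop groups and $\sigma$-conjugacy classes}

\subsection{}
By a variety or an algebraic group we mean the perfection of one over $k$. The usual results on orbits of algebraic groups remain valid in this setting, compare \cite[Appendix A]{Zhu}. A subset $Y\subseteq LG$ is \emph{bounded} if it meets finitely many $K$-double cosets, and \emph{admissible} if $YK_n=Y$ for some $n$. Topological properties of a bounded admissible set refer to $Y/K_n$, and we put
\[
\dim Y=\dim Y/K_n-\dim K/K_n.
\]
This is independent of $n$. It is invariant under left and right translation, because $K\cap gKg^{-1}$ and $K\cap g^{-1}Kg$ have the same codimension in $K$. We fix a closed embedding of $G$ into a general linear group over $\cO_F$, and let $E$ be the resulting representation over $\cO$.

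\subsection{}
Given $b$, we write
\[
\phi(g)=b\sigma(g)b^{-1},\qquad \cL(g)=g^{-1}\phi(g),\qquad J=\{g\in G(L)\mid\phi(g)=g\}.
\]
The group $J$ is locally profinite and acts on each $X_Y(b)$. For $x=hK$ put $K_{x,m}=hK_mh^{-1}$. If $b'=h^{-1}b\sigma(h)$, then
\begin{equation}\label{eqtype}
(gh)^{-1}b\sigma(gh)=\bigl(h^{-1}\cL(g)h\bigr)\,b'.
\end{equation}
Hence the types of $x$ and $gx$ lie in the same stratum of level $m$ whenever $\cL(g)\in K_{x,m}$. Note also that every leaf in $S_m(b')$ meets $K_mb'$.

\subsection{}
We use the following known results. Here $2\rho$ is the sum of the positive roots.

\begin{enumerate}
\item[(F1)] Let $Y$ be a closed finite union of $K$-double cosets. It meets finitely many $\sigma$-conjugacy classes. The closed subset $X_Y(b)$ of $\Gr$ is locally perfectly of finite type. Its irreducible components are projective and form finitely many $J$-orbits. See \cite{HaV}.
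\item[(F2)] Let $Z$ be an irreducible variety and $g\in LG(Z)$, with generic class $[b']$. The locus where the class of $g$ differs from $[b']$ is closed, and is empty or of pure codimension one. On this locus $\langle2\rho,\nu\rangle<\langle2\rho,\nu_{b'}\rangle$. This is semicontinuity \cite[Theorem 3.6]{RR} together with purity applied to $E$; see \cite{dJO,Va1} and, in equal characteristic, \cite[\S7]{HV}.
\item[(F3)] Let $R\supseteq k$ be a valuation ring with algebraically closed fraction field. If all geometric fibers of $g\in LG(R)$ lie in $[b]$, then $g=h^{-1}b\sigma(h)$ for some $h\in LG(R)$. Indeed, such $h$ form a pro-\'etale $J$-torsor \cite[Theorem I.2.1]{FS}, and $R$ is strictly henselian.
\item[(F4)] Every class $[b]$ contains an element $w\in\widetilde W$ of length $\langle2\rho,\nu_b\rangle$ such that $IwI$ is a single $I$-$\sigma$-conjugacy class \cite[Theorem 6.5]{V}, \cite[Theorem 1.3]{Nie}. In particular $\langle2\rho,\nu_b\rangle$ is an integer.
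\end{enumerate}

\section{Truncation strata of level $m$}

Let $A_m(b)\subseteq K$ be the stabilizer of $K_mbK_m$ under $\sigma$-conjugation. It is a closed subgroup containing $K_m$.

\begin{lemma}\label{lemstrata}
\begin{enumerate}
\item Each stratum $S$ of level $m$ is bounded, admissible, locally closed and irreducible. The set $\overline S\setminus S$ is a union of strata of level $m$ of smaller dimension.
\item For every $n$, the image of $A_m(b)$ in $K/K_n$ has unipotent identity component.
\end{enumerate}
\end{lemma}

\begin{proof}
The connected group $K_m\rtimes K$ acts on $LG/K_m$ by left multiplication and $\sigma$-conjugation, and its orbits are the images of the strata. This gives (1).

Let $g\in A_m(b)$. There are $g_1,g_2\in K_1$ with $b\,\sigma(g)g_2\,b^{-1}=gg_1$. Hence $g$ and $\sigma(g)$ have the same characteristic polynomial on $E/\epsilon E$. This polynomial has coefficients in $\mathbb F_q$, so it is constant on the identity component. As $K_1/K_n$ is unipotent, (2) follows.
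\end{proof}

The next lemma is known, see \cite{VWu} for equal characteristic. We include a proof that covers both cases.

\begin{lemma}\label{lemleaf}
For every bounded set there is an $n$ such that all leaves meeting it are stable under right multiplication by $K_n$. Each leaf $C(b)$ is locally closed and irreducible of dimension $\langle2\rho,\nu_b\rangle$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$ over $\cO$. By the Dieudonn\'e--Manin classification there is a $c\geq0$ with $\epsilon^c\mathfrak g\subseteq(\phi-1)\mathfrak g$. We may assume that $\epsilon^c\phi$ preserves $\mathrm{End}(E)$. Let $n>4c$ and $u\in K_n$. Computing in the abelian group $K_{n-2c}/K_{2n-4c}$, we find $g\in K_{n-c}$ with $gu\phi(g)^{-1}\in K_{n+1}$. By iteration,
\begin{equation}\label{eqopen}
K_n\subseteq\cL(K_{n-c})\qquad\text{for }n>4c.
\end{equation}
Thus $bK_{n+c}\subseteq K_nb\subseteq C(b)$, and so $C(b)K_{n+c}=C(b)$. By (F1), the leaves in $[b]$ that meet a given bounded set have representatives $h^{-1}b\sigma(h)$ with $h$ bounded. One constant $c$ works for all of these, and only finitely many classes occur. This proves the first assertion. Being an orbit of $K$, each leaf is locally closed and irreducible.

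Let $H$ be $K$ or a conjugate of $I$, and let $K_n\subseteq H$. By \eqref{eqopen} there is a congruence subgroup $H'$ of $\sigma(H)$ with $bH'b^{-1}\subseteq\cL(K_n)$. The sets $\cL(H)b$ and $\cL(K_n)b$ are then the inverse images of the orbits of $bH'\in LG/H'$ under $\sigma$-conjugation by $H$ and $K_n$. The stabilizer of $bH'$ in $H$ lies in $(J\cap H)K_n$, which is a finite union of cosets of $K_n$. So the stabilizer in $K_n$ has finite index in it, and
\[
\dim\cL(H)b-\dim H=\dim\cL(K_n)b-\dim K_n.
\]
Hence the left hand side does not depend on $H$. For $H=K$ it is $\dim C(b)$. If $w=h^{-1}b\sigma(h)$ is as in (F4) and $H=hIh^{-1}$, then $\cL(H)b=hIwI\sigma(h)^{-1}$, and the value is $\ell(w)=\langle2\rho,\nu_b\rangle$.
\end{proof}

The following is a weak form of the quasi-affineness of Ekedahl--Oort strata. The comparison of an ample line bundle with its Frobenius pullback is used in the same way in \cite{HZ}.

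\begin{prop}\label{propcurve}
Let $S$ be a stratum of level $m$. Every irreducible projective subvariety of $\Gr$ contained in $X_S(b)$ is a point.
\end{prop}

\begin{proof}
We may assume that $S=S_1(b')$. Let $D\to X_S(b)$ be a morphism from a smooth connected projective curve. It defines families of lattices $\Lambda=hE$ and $\Lambda'=b\sigma(h)E$ over $D$. For such a family let $d(\Lambda)$ be the degree of $\det(\Lambda_0/\Lambda)$, where $\Lambda_0$ is a large constant lattice. In mixed characteristic we use the determinant of \cite{BS}. The determinant is multiplicative in exact sequences, and $\det(\Lambda_0/\Lambda)$ is ample on the space of lattices \cite[\S\S5 and 8]{BS}. So it suffices to show that $d(\Lambda)=0$. Since $\Lambda'$ is a translate of the Frobenius pullback of $\Lambda$, we have $d(\Lambda')=q\,d(\Lambda)$.

Let $\bar A$ be the image of $A_1(b')$ in $G(k)$. Since $S/K_1$ is a single orbit of $K_1\rtimes K$, the condition $h^{-1}b\sigma(h)\in K_1b'K_1$ defines a reduction to $\bar A$ of the pullback of the torsor $LG/K_1\to\Gr$ to $D$. The vector bundles
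\[
\Lambda/\epsilon\Lambda\qquad\text{and}\qquad(\Lambda'+\epsilon^j\Lambda)/(\Lambda'+\epsilon^{j+1}\Lambda)\quad(j\in\mathbb Z)
\]
are associated with the representations $E/\epsilon E$ and $E/(\epsilon E+E\cap\epsilon^{-j}b'E)$ of $\bar A$. All characters of $\bar A$ have finite order by Lemma \ref{lemstrata}(2), so these bundles have degree $0$. For large $n$, both $\epsilon^{-n}\Lambda/\Lambda$ and $\epsilon^{-n}\Lambda/\Lambda'$ are successive extensions of them. Therefore $d(\Lambda')=d(\Lambda)$, and $d(\Lambda)=0$.
\end{proof}

\section{Minimal elements in closures of strata}\label{secmin}

We compare the dimension of leaves with the bound on the codimension of Newton strata that purity provides, as in \cite{dJO,HV}. The last step of the proof, that a stratum with a dense leaf is a leaf, corresponds for $p$-divisible groups to a theorem of Gabber and Vasiu \cite{GV}.

\begin{prop}\label{propkey}
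Let $S=S_m(b)$. If $C(b)$ is dense in an irreducible component of $S\cap[b]$, then $S=C(b)$.
\end{prop}

\begin{proof}
We work modulo a subgroup $K_n\subseteq K_m$ under which all leaves in $S$ are stable. We construct closed irreducible subsets
\[
S=Z_0\supset Z_1\supset\dots\supset Z_c\supseteq C(b)
\]
of $S$. Let $[b_i]$ be the generic class of $Z_i$. If $[b_i]=[b]$ we stop. Otherwise $C(b)$ lies in the locus in $Z_i$ where the class differs from $[b_i]$, and we let $Z_{i+1}$ be an irreducible component of this locus containing $C(b)$. By (F2), $Z_{i+1}$ has codimension one in $Z_i$ and the integers $\langle2\rho,\nu_{b_i}\rangle$ decrease strictly.

At the end, $Z_c\cap[b]$ is open and dense in $Z_c$ and contains $C(b)$. By hypothesis $C(b)$ is then dense in $Z_c$. Lemma \ref{lemleaf} gives
\[
\dim S=\langle2\rho,\nu_b\rangle+c\leq\langle2\rho,\nu_{b_0}\rangle.
\]
The right hand side is the dimension of any leaf $C'$ in $S\cap[b_0]$. So $C'$ is dense in $S$, and hence open.

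Put $\mathcal D=K_mbK_m$. Then $C'\cap\mathcal D$ is non-empty and open in $\mathcal D$, and it is a single orbit of $A_m(b)$. The variety $\mathcal D/K_n$ is homogeneous under a connected unipotent quotient of $K_m\times K_m$, so it is irreducible and affine. Orbits of unipotent groups on affine varieties are closed by the theorem of Kostant and Rosenlicht. By Lemma \ref{lemstrata}(2), $C'\cap\mathcal D$ is therefore also closed in $\mathcal D$. Thus $\mathcal D\subseteq C'$ and $S=C'=C(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $S=S_m(b)$. Clearly (1) implies (2). It also implies (3), because then $X_S(b)=J/(J\cap K)$ has finite intersection with every bounded subset of $\Gr$. Under (2), the set $S\cap[b]$ is a finite union of leaves of the same dimension, so Proposition \ref{propkey} gives (1).

Assume (3), and suppose that (1) fails. By Proposition \ref{propkey}, $b$ lies in the closure of $(S\cap[b])\setminus C(b)$. Choose a curve through $b$ in $(S\cap[b])/K_n$ whose generic point is not in $C(b)$. Let $R$ be a valuation ring of an algebraic closure of its function field, centered at $b$. Its residue field is $k$. We obtain $g\in LG(R)$ with special fiber $b$ and generic fiber in $(S\cap[b])\setminus C(b)$.

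By (F3) we can write $g=h^{-1}b\sigma(h)$. The special fiber of $h$ lies in $J$, so we may assume that it is $1$. Then $hK$ is an $R$-valued point of $X_S(b)$ passing through an isolated point, so it is constant. Thus the generic fiber of $g$ lies in $C(b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In the given connected component of $X_Y(b)$ choose a point $x=hK$ such that $S=S_m(h^{-1}b\sigma(h))$ has the least possible dimension. Let $X$ be an irreducible component of $X_{\overline S}(b)$ through $x$. It is projective, and it lies in the given connected component since $\overline S\subseteq Y$. By Lemma \ref{lemstrata}(1) and the choice of $x$, it is contained in $X_S(b)$. So $X=\{x\}$ by Proposition \ref{propcurve}. Hence $x$ is isolated in $X_S(b)$. Theorem \ref{thmB}, applied to $h^{-1}b\sigma(h)$, shows that $x$ is $m$-minimal.
\end{proof}

\section{Irreducible components for basic classes}\label{secbasic}

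In this section $b$ is basic. We prove Theorem \ref{thmC}(2) for $m\geq2$. The idea is to move a general point of $X$ towards the building of $J$ by successive degenerations, keeping enough deformations of it to fill a whole stratum at the end.

\subsection{}\label{secmp}
Let $\cB$ be the reduced Bruhat--Tits building of $G$ over $L$; see \cite{KP} for the facts recalled here. The isometry $b\sigma$ of $\cB$ is again denoted by $\phi$. As $[b]$ contains an element of $\Omega$, the closed convex set $\cB^\phi$ is not empty. A point of $\Gr$ defines a vertex of $\cB$, which we denote by the same letter. Affine roots take integer values at these vertices.

Fix an apartment. For an affine root $a$ let $U_a$ be the subgroup of the corresponding root group that fixes the half-apartment $a\geq0$. For $y$ in the apartment and $r\geq 0$, the Moy--Prasad group $G_{y,r}$ is generated by the $U_a$ with $a(y)\geq r$ and the congruence subgroup of level $\lceil r\rceil$ of the torus. For $r>0$ and $y'$ in the same apartment, $G_{y,r}\cap G_{y',r'}$ is the product of its intersections with the torus and the root groups. For $x\in\Gr$, the stabilizer of $x$ is $G_{x,0}$, and $K_{x,m}=G_{x,m}$.

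Let $z\in\cB^\phi$. For $r>0$ put
\[
P_r=G_{z,r},\qquad P_{r+}=\bigcup_{s>r}P_s,\qquad P_+=\bigcup_{s>0}P_s,\qquad V_r=P_r/P_{r+}.
\]
The set of $r$ with $V_r\neq0$ is discrete. The group $V_r$ is central in $P_+/P_{r+}$. It is a $k$-vector space and an algebraic representation of the reductive quotient of $G_{z,0}$, and $\phi$ acts on it by a $\sigma$-linear bijection. By Lang's theorem, $\cL$ is surjective on $P_r$, and finite \'etale on $P_r/P_s$ for $s>r$.

An apartment through $z$ decomposes $V_r$ into lines $V_a$, for the affine roots with $a(z)=r$, and a toral part if $r\in\mathbb Z$. For $y$ in this apartment, the image of $P_r\cap G_{y,r'}$ in $V_r$ is a sum of some of these pieces. In particular:
\begin{equation}\label{eqlin}
\parbox{0.8\textwidth}{if a point of $\Gr$ or $\Fl$ is fixed by $P_{r+}$, then its stabilizer in $V_r$ is a linear subspace.}
\end{equation}

\subsection{}
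Let $H\subseteq P_+$ be a closed connected subgroup containing some $P_n$. We write $\Gamma(H)$ for the connected component of $1$ in $\{g\in P_+\mid\cL(g)\in H\}$. It is in general not a group.

\begin{lemma}\label{lemgamma}
The set $\Gamma(H)$ is irreducible, $\cL(\Gamma(H))=H$, and $\Gamma(HP_s)=\Gamma(H)P_s$ for all $s>0$.
\end{lemma}

\begin{proof}
The variety $\Gamma(H)/P_n$ is a connected finite \'etale cover of $H/P_n$. So it is irreducible and maps onto $H/P_n$. If $\cL(g)\equiv u$ modulo $P_n$, choose $g'\in P_n$ with $\cL(g')=gu\phi(g)^{-1}$. Then $\cL(g'g)=u$, which proves the second assertion.

For the third we may assume $s\leq n$. Consider
\[
\Gamma(H)/P_n\longrightarrow(\Gamma(HP_s)/P_s)\times_{HP_s/P_s}(H/P_n).
\]
This is a map of finite \'etale covers of $H/P_n$, so its image is a connected component of the target. The target is a torsor over the connected variety $\Gamma(HP_s)/P_s$, so each of its components maps onto that variety.
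\end{proof}

\begin{lemma}\label{lemspan}
Let $\mathfrak h\subseteq V_r$ be a linear subspace, and let $Q$ be the identity component of the group $\{v\in V_r\mid\phi(v)-v\in\mathfrak h\}$. Then the linear span of $Q$ contains $V'=\sum_i\phi^i(\mathfrak h)$.
\end{lemma}

\begin{proof}
The set $\{v\in V'\mid\phi(v)-v\in\mathfrak h\}$ is a Galois cover of $\mathfrak h$ with group $V'^\phi$. Since $V'^\phi$ spans $V'$, it is enough to show that this cover is connected. If it is not, its pushout along some non-zero character $V'^\phi\to\mathbb F_p$ is trivial. Write the character as $\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\circ f$, where $f$ is a non-zero linear form on $V'$ with $f\phi=\sigma f$. The pushout is the cover $\xi^p-\xi=f(v)$ of $\mathfrak h$, which is trivial only if $f$ vanishes on $\mathfrak h$. But then $f$ vanishes on $V'$, a contradiction.
\end{proof}

Each $y\in\cB$ defines a descending filtration $V_{r,y}^{\geq c}$ $(c\in\mathbb R)$ of $V_r$. Namely, choose an apartment containing $y$ and $z$, give $V_a$ the weight $a(y)-a(z)$, and give the toral part the weight $0$. Two such apartments are conjugate under $G_{y,0}\cap G_{z,0}$. This group preserves the filtration, so the choice does not matter. The next proof is Kempf's argument for the rationality of optimal destabilizing directions \cite{Ke}.

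\begin{lemma}\label{lemkempf}
Let $x\in\cB$, and assume that $z$ is the point of $\cB^\phi$ nearest to $x$. If $V'\subseteq V_r$ is a $\phi$-stable subspace containing $V_{r,x}^{>0}$, then $V'+V_{r,x}^{\geq0}=V_r$.
\end{lemma}

\begin{proof}
Let $V''\subseteq V_r^*$ be the annihilator of $V'$, and let $e=\dim V''$. For $y\in\cB$ let $\omega(y)$ be the largest $c$ such that the line $\bigwedge^eV''$ lies in the step $\geq c$ of the filtration of $\bigwedge^eV_r^*$ induced by $y$. The function $\omega$ is $\phi$-invariant. On each apartment through $z$ it is a minimum of linear functions of $y-z$.

For the filtration defined by $x$, the space $V''$ lies in weights $\geq0$. If the assertion fails, it contains a non-zero vector lying in weights $>0$, and so $\omega(x)>0$.

Choose a closed ball around $z$ so small that any two of its points lie in an apartment through $z$. On this ball $\omega$ is continuous and concave. Let $x'\neq z$ be a point of the segment $[z,x]$ in the ball, so that $\omega(x')>0$. The points $y$ of the ball with $\omega(y)\geq\omega(x')$ form a closed, convex, $\phi$-stable set that does not contain $z$. Its point $z'$ nearest to $z$ is fixed by $\phi$ and satisfies
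\[
d(x',z)^2\geq d(x',z')^2+d(z',z)^2.
\]
Hence $d(x,z')\leq d(x,x')+d(x',z')<d(x,z)$, contrary to the choice of $z$.
\end{proof}

\begin{lemma}\label{lemapt}
Let $x,y\in\Gr$ lie in an apartment with $z$, and assume that $P_{r+}$ fixes $y$. Let $y'\in\overline{P_ry}$ be fixed by $P_r$. Then $x$, $y'$ and $z$ lie in an apartment.
\end{lemma}

\begin{proof}
We work in the given apartment $\mathcal A$. The hypothesis says that $a(z)>r$ implies $a(y)\geq0$. Let $c=(z+ry)/(r+1)$.

If $a(y)<0$, then $a(y)\leq-1$ and $a(z)\leq r$, so $a(c)\leq0$. Thus $c$ and $y$ lie in the closure of an alcove. The orbit $G_{c,0}\,y$ is therefore a flag variety of the reductive quotient $\bar G_c$ of $G_{c,0}$, and is closed. If $a(z)\geq r$, the hypothesis for $a+1$ gives $a(y)\geq-1$, so $a(c)\geq0$. Hence $P_r\subseteq G_{c,0}$ and $y'\in G_{c,0}\,y$.

The roots of $\bar G_c$ are the $a$ with $a(c)=0$. Choose a positive system among them on which the pair $(a(z),a(x))$ is lexicographically non-negative. A positive root with $a(z)>0$ has $a(y)\leq-1$, and hence $a(z)\geq r$ and $U_a\subseteq P_r$. For the other positive roots, $U_a$ fixes $z$ and $x$. By the Bruhat decomposition for $\bar G_c$ we can write $y'=gly''$, where $y''$ lies in $\mathcal A$, $g\in P_r$, and $l$ fixes $z$ and $x$. Then $y'=g^{-1}y'=ly''$, and $l\mathcal A$ is the required apartment.
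\end{proof}

\subsection{}
Now let $S$ be a stratum of level $m\geq2$, and let $X$ be an irreducible component of $X_S(b)$. Choose $x\in X$ lying on no other component, and let $z$ be the point of $\cB^\phi$ nearest to $x$.

For an affine root $a$ put $a^*=m-1-a$. For $y\in\Gr$ in the apartment,
\begin{equation}\label{eqdual}
a(y)\geq m\iff a^*(y)<0\iff U_{a^*}\text{ does not fix }y.
\end{equation}
Suppose that $P_{m-1}$ fixes $y$, and use an apartment containing $y$ and $z$. Then $a(y)\geq m$ implies $a^*(z)<m-1$, that is, $a(z)>0$. So $K_{y,m}\subseteq P_+$, and we can define $\Gamma_y=\Gamma(K_{y,m})$.

\begin{prop}\label{propcontract}
There is a point $y\in\Gr$ fixed by $P_{m-1}$ with $\Gamma_yy\subseteq\overline X$.
\end{prop}

\begin{proof}
Put $H=P_+\cap K_{x,m}$ and $R=P_+\cap G_{x,0}$, and consider the closed set
\[
\mathcal Y=\{y\in\Gr\mid\Gamma(H)y\subseteq\overline X\}.
\]
By \eqref{eqtype}, $\Gamma(H)x$ is an irreducible subset of $X_S(b)$ containing $x$. So it lies in $X$, and $x\in\mathcal Y$.

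{\it Claim.} For each $r\geq m-1$ there is a point of $\mathcal Y$ that is fixed by $R$ and $P_r$ and lies in an apartment with $x$ and $z$.

For large $r$ we take $x$. We proceed by descending induction over the jumps of the filtration, and let $y$ be such a point for $P_{r+}$. Let $\mathfrak h$ be the image of $H\cap P_r$ in $V_r$. Define $Q$ and $V'$ as in Lemma \ref{lemspan}, and let $\widetilde Q\subseteq P_r$ be the inverse image of $Q$. As $V_r$ is central, we have
\[
\cL(gg')\equiv\cL(g)\cL(g')\pmod{P_{r+}}\qquad\text{for }g\in\Gamma(H),\ g'\in\widetilde Q.
\]
So the connected set $\Gamma(H)\widetilde Q$ lies in $\Gamma(HP_{r+})=\Gamma(H)P_{r+}$. It follows that $Qy\subseteq\mathcal Y$.

By Borel's fixed point theorem, $\overline{Qy}\subseteq\mathcal Y$ contains a point $y'$ fixed by $Q$. Since $P_{r+}$ is normal and $V_r$ is central, $P_{r+}$ and $R$ fix every point of $P_ry$. Hence they fix $y'$. By \eqref{eqlin} and Lemma \ref{lemspan}, the stabilizer of $y'$ in $V_r$ contains $V'$. It also contains $V_{r,x}^{\geq0}$, which lies in the image of $R\cap P_r$.

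If $a(x)>a(z)=r\geq m-1$, then $a(x)\geq m$ because $a(x)$ is an integer. Thus $V_{r,x}^{>0}\subseteq\mathfrak h\subseteq V'$. Lemma \ref{lemkempf} now shows that $P_r$ fixes $y'$, and Lemma \ref{lemapt} completes the proof of the claim.

Let $y$ be the point obtained for $r=m-1$, and use an apartment containing $x$, $y$ and $z$. Let $a(y)\geq m$. We know that $a(z)>0$. By \eqref{eqdual}, $U_{a^*}$ is not contained in $R$. So $a^*(z)\leq0$ or $a^*(x)<0$. In the first case $U_a\subseteq P_{m-1}$, and in the second case $U_a\subseteq H$. The toral part of $K_{y,m}$ lies in $H$ as well. Therefore $K_{y,m}\subseteq HP_{m-1}$, and
\[
\Gamma_yy\subseteq\Gamma(H)P_{m-1}y=\Gamma(H)y\subseteq\overline X.\qedhere
\]
\end{proof}

\begin{prop}\label{propbasic}
Let $y\in\Gr$ be fixed by $P_{m-1}$. Then $X'=\overline{\Gamma_yy}$ contains an $m$-minimal point.
\end{prop}

\begin{proof}
Every $y'\in X'$ is fixed by $P_{m-1}$, so $\Gamma_{y'}$ is defined. We first show that
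\begin{equation}\label{eqstable}
\Gamma_{y'}y'\subseteq X'\qquad\text{for all }y'\in X'.
\end{equation}
Let $y'=gy$ with $g\in\Gamma_y$. For $g'\in\Gamma_{y'}$ we have $\cL(g'g)=g^{-1}\cL(g')g\cdot\cL(g)\in K_{y,m}$. So $\Gamma_{y'}g\subseteq\Gamma_y$, and \eqref{eqstable} holds for $y'$.

For general $y'$ choose a smooth connected curve $D$ and a morphism $D\to LG$, $d\mapsto h_d$, such that $y_d=h_dK$ equals $y'$ for one $d$ and lies in $\Gamma_yy$ for almost all $d$. For $n'\gg n\gg0$ consider
\[
\Theta=\{(d,u,g)\in D\times K_m/K_{n'}\times P_+/P_n\mid\cL(g)=h_duh_d^{-1}\}.
\]
It is finite \'etale over $D\times K_m/K_{n'}$. So the connected component $\Theta^0$ containing the section $d\mapsto(d,1,1)$ is irreducible. For every $d$, the connected component of $(d,1,1)$ in the fiber over $d$ lies in $\Theta^0$ and projects onto $\Gamma_{y_d}/P_n$. The generic fiber of $\Theta^0\to D$ is connected and has a rational point, so almost all fibers are connected. Hence the morphism $(d,u,g)\mapsto gy_d$ sends a dense subset of $\Theta^0$ into $X'$. It then sends all of $\Theta^0$ into $X'$, which proves \eqref{eqstable}.

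Choose $y'\in X'$ such that the stratum $S'$ of level $m$ containing its types has the least possible dimension. By \eqref{eqtype} and \eqref{eqstable}, the closure of $\Gamma_{y'}y'$ lies in $X'\cap X_{\overline{S'}}(b)$. This set is contained in $X_{S'}(b)$ by Lemma \ref{lemstrata}(1). By Proposition \ref{propcurve}, $\Gamma_{y'}$ fixes $y'$. Since $\cL(\Gamma_{y'})=K_{y',m}$, formula \eqref{eqtype} shows that $K_mb'\subseteq C(b')$ for any type $b'$ of $y'$. So $y'$ is $m$-minimal.
\end{proof}

\section{Irreducible components in level $1$}\label{secone}

For $w\in\widetilde W$ let $X_w(b)=\{hI\in\Fl\mid h^{-1}b\sigma(h)\in IwI\}$. We begin with basic classes. We follow the components through the Deligne--Lusztig reduction, as He, Zhou and Zhu \cite{HZZ} do in their study of stabilizers. The reduction does not preserve closures, so we keep track of an invariant valuation. This way of producing fixed points is in the spirit of Koll\'ar and Szab\'o \cite{KS}.

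\begin{prop}\label{propiwbasic}
Let $b$ be basic, and let $X$ be an irreducible component of $X_w(b)$. Then $\overline X$ contains a point $hI$ such that $h^{-1}b\sigma(h)$ represents an element of $\Omega$.
\end{prop}

\begin{proof}
We first show by induction on $\ell(w)$ that there is a $\phi$-stable Iwahori subgroup $I'$ such that $J\cap I'$ stabilizes $X$ and a valuation ring of the function field $k(X)$ over $k$ with residue field $k$.

Let $s$ be a simple affine reflection. The reduction method (\cite[\S1]{DL}, \cite[\S2]{GH}) gives the following, equivariantly for $J$.
\begin{enumerate}
\item[(a)] If $\ell(sw\sigma(s))=\ell(w)$, then $X_w(b)\cong X_{sw\sigma(s)}(b)$.
\item[(b)] If $\ell(sw\sigma(s))=\ell(w)-2$, then $X_w(b)$ is the disjoint union of two locally closed pieces, indexed by $w'\in\{sw,sw\sigma(s)\}$. The piece for $w'$ is isomorphic to a fiberwise dense open subset of the $\mathbb P^1$-bundle over $X_{w'}(b)$ formed by the pairs $(x,x')\in\Fl\times X_{w'}(b)$ in relative position $1$ or $s$.
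\end{enumerate}
In case (b), $X$ is birational to this bundle over a component $X'$ of $X_{w'}(b)$. The section $x=x'$ is $J$-equivariant, and defines a valuation of $k(X)$ with residue field $k(X')$. We compose it with the valuation of $k(X')$ given by induction, and keep the same $I'$.

By \cite[Theorem 2.9]{HN} it remains to treat $w$ of minimal length in its $\sigma$-conjugacy class. We use the description of $X_w(b)$ in this case in \cite[Theorem 4.8 and its proof]{He1}. After steps of type (a) and a change of $b$ within its class, we have $b\in\Omega$ and $w=ub$. Here $u$ lies in the Weyl group of a $\phi$-stable standard parahoric subgroup $\mathcal P$, and $X_w(b)$ is a disjoint union of $J$-translates of the classical Deligne--Lusztig variety of $u$ in $\mathcal P/I$. We take $\mathcal P$ as small as possible. This variety is then irreducible \cite{BR}, and we may assume that it is $X$.

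A reduced expression $u=s_1\cdots s_l$ gives a smooth compactification of $X$ by galleries $(x_0,\dots,x_l)$ in $\mathcal P/I$, in which the $l$ divisors $x_{i-1}=x_i$ cross normally \cite[9.10, 9.11]{DL}. The group $J\cap I$ preserves each divisor and fixes the constant gallery at the base point, which lies on all of them. The successive intersections of these divisors at that point define the required valuation. This completes the induction.

The center of the valuation on the projective variety $\overline X$ is a closed point $y=hI$ fixed by $J\cap I'$. Let $z$ be the barycenter of the alcove of $I'$, and use the notation of Section \ref{secmp}. By Lang's theorem $J\cap P_r$ maps onto $V_r^\phi$, which spans $V_r$. By \eqref{eqlin} and descending induction on $r$, the group $P_+$ fixes $y$. So in a common apartment, every affine root that is positive at $z$ is positive on the alcove of $y$. Hence $hIh^{-1}=I'$. As $I'$ is $\phi$-stable, $h^{-1}b\sigma(h)\in I\tau$ for some $\tau\in\Omega$. By Lang's theorem we can change $h$ within $hI$ so that $h^{-1}b\sigma(h)=\tau$.
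\end{proof}

Now let $b$ be arbitrary. Let $M$ be the centralizer of $\nu_b$, let $N$ be the unipotent radical of $MB$, and put $I_M=I\cap M(L)$. Let ${}^MW$ be the set of shortest representatives of $W_M\backslash W$. For $v\in{}^MW$ we have $v^{-1}I_Mv\subseteq I$, and likewise for $\sigma(v)$. The next proposition refines \cite[Proposition 5.5]{V}. We use the contraction of $N$ from its proof, now in a family.

\begin{prop}\label{propiw}
Let $X$ be an irreducible component of $X_w(b)$. Then $\overline X$ contains a point $hvI$ such that $v\in{}^MW$ and $h^{-1}b\sigma(h)$ is $[b]$-short.
\end{prop}

\begin{proof}
We may assume that $b$ is $[b]$-short \cite[Lemma 5.3]{V}. Then $\phi$ is topologically nilpotent on $N(L)$. So $\cL$ is an automorphism of the ind-scheme $LN$, with inverse $u\mapsto(u\phi(u)\phi^2(u)\cdots)^{-1}$.

Choose $x\in X$ lying on no other component. By the Iwasawa decomposition, $x=uh_0vI$ with $u\in N(L)$, $h_0\in M(L)$ and $v\in{}^MW$. Put $c=h_0^{-1}b\sigma(h_0)$ and $u_0=h_0^{-1}\cL(u)h_0$. The condition $x\in X_w(b)$ reads
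\begin{equation}\label{eqlevi}
v^{-1}u_0c\,\sigma(v)\in IwI.
\end{equation}
Let $c\in I_Mw'I_M$ with $w'\in\widetilde W_M$. Let $X^M$ be an irreducible component through $h_0I_M$ of the affine Deligne--Lusztig variety $X^M_{w'}(b)$ for $M$.

The map $LM\to LM/I_M$ has sections \'etale locally. So there are an irreducible variety $D$ with a base point $0$ and a morphism $D\to LM$, $d\mapsto h_d$, which takes the value $h_0$ at $0$ and induces a dominant map $D\to X^M$. The map $I_M\times I_M\to I_McI_M$ has a section, by the usual coordinates on a Bruhat cell. Hence we can write
\[
h_d^{-1}b\sigma(h_d)=i_d\,c\,i_d'
\]
with morphisms $i,i'\colon D\to I_M$ such that $i_0=i'_0=1$.

Let $\chi$ be a cocharacter that is central in $M$ and positive on the roots of $N$. For $\lambda\in k^\times$ let $\chi(\lambda)$ be its value at the Teichm\"uller lift of $\lambda$. Put
\[
u_{d,\lambda}=\chi(\lambda)\,i_du_0i_d^{-1}\,\chi(\lambda)^{-1},\qquad x_{d,\lambda}=\cL^{-1}(h_du_{d,\lambda}h_d^{-1})\,h_dvI,
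\]
where $\cL^{-1}$ is taken in $LN$. These extend to morphisms on $D\times\mathbb A^1$, with $u_{d,0}=1$ and $x_{d,0}=h_dvI$. For $\lambda\neq0$, $\sigma$-conjugating $b$ by the given representative of $x_{d,\lambda}$ yields
\[
v^{-1}u_{d,\lambda}\,i_dci'_d\,\sigma(v)=v^{-1}\chi(\lambda)i_d\cdot u_0c\cdot i'_d\chi(\lambda)^{-1}\sigma(v).
\]
This lies in $IwI$ by \eqref{eqlevi}. So the image of $D\times\mathbb G_m$ is an irreducible subset of $X_w(b)$ containing $x_{0,1}=x$, and it lies in $X$. Setting $\lambda=0$, we find that $\overline X$ contains $hvI$ for every $hI_M\in\overline{X^M}$.

The element $b$ is basic in $M$. By Proposition \ref{propiwbasic} we can choose such an $h\in M(L)$ with $h^{-1}b\sigma(h)\in\Omega_M$. This element is $\sigma$-conjugate to $b$ in $M(L)$, so it is $[b]$-short.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $m=1$. By \cite[Theorem 1.1]{V}, $S$ is the union of the leaves that meet $IwI$, for some $w\in\widetilde W$. So the projection $\Fl\to\Gr$ maps $X_w(b)$ onto $X_S(b)$. Choose a point of $X$ lying on no other component, and a component of $X_w(b)$ whose image contains it. This image lies in $X$. By Proposition \ref{propiw}, $\overline X$ contains a point $hvK=hK$ with a $[b]$-short type.

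If $G$ is split, this type is $W$-conjugate to an element as in (F4), by \cite[Lemma 6.11]{V}. If $b$ is basic, it has length $0$ and is itself such an element. In both cases it is $1$-minimal. This proves (1), and (2) for $m=1$. For $m\geq2$, part (2) follows from Propositions \ref{propcontract} and \ref{propbasic}.

For the last assertion, let $Z_X$ be the set of types of the points of $X$. It is irreducible, being the image of the inverse image of $X$ in $LG$. Its closure contains the types of all points of $\overline X$. By (F1) the components of $X_S(b)$ form finitely many $J$-orbits, so $S\cap[b]$ is a finite union of sets $Z_X$. Hence each of its irreducible components contains some $Z_X$.
\end{proof}

\section{Applications}\label{secappl}

Let $F=\mathbb Q_p$. For $G=GL_h$, Dieudonn\'e theory attaches to a $p$-divisible group of height $h$ over $k$ a leaf in a minuscule $K$-double coset. Two groups are isogenous if and only if their leaves lie in the same $\sigma$-conjugacy class. They have isomorphic $p^m$-torsion if and only if their leaves lie in the same stratum of level $m$ \cite[Lemma 3.2.2]{Va1}.

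\begin{cor}
Let $\mathbb X$ be a $p$-divisible group over $k$ and let $m\geq1$.
\begin{enumerate}
\item There is a $p$-divisible group $\mathbb Y$, isogenous to $\mathbb X$ and determined by $\mathbb Y[p^m]$, such that $\mathbb Y[p^m]$ is a specialization of $\mathbb X[p^m]$. That is, $\mathbb Y$ is a fiber of a $p$-divisible group over the perfection of a smooth connected curve, all of whose other closed fibers have $p^m$-torsion isomorphic to $\mathbb X[p^m]$.
\item If $\mathbb X[p^m]$ does not determine $\mathbb X$, then there are infinitely many isomorphism classes of groups $\mathbb X'$ isogenous to $\mathbb X$ with $\mathbb X'[p^m]\cong\mathbb X[p^m]$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $b$ correspond to $\mathbb X$. Theorem \ref{thmA} gives an $m$-minimal element $b'\in\overline{S_m(b)}\cap[b]$. Choose a smooth curve mapping to $\overline{S_m(b)}$, with one point going to $b'$ and all others into $S_m(b)$. Minuscule double cosets are closed, so we obtain a Dieudonn\'e module over the curve. It comes from a $p$-divisible group by Dieudonn\'e theory over perfect rings \cite{Lau}. This proves (1). Part (2) is Theorem \ref{thmB}.
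\end{proof}

Let $\mathcal A_g$ be the moduli space over $k$ of principally polarized abelian varieties of dimension $g$, with a sufficiently fine level structure prime to $p$. Each point defines a leaf for $G=GSp_{2g}$. The strata of level $m$ of $G(L)$ thus induce strata of level $m$ of $\mathcal A_g$. For $m=1$ these are the Ekedahl--Oort strata, and the short elements correspond to Oort's minimal $p$-divisible groups \cite[\S7]{V}.

\begin{cor}
\begin{enumerate}
\item Let $Z$ be an irreducible component of the intersection of an Ekedahl--Oort stratum and a Newton stratum $\mathcal N$ of $\mathcal A_g$. Then $\overline Z\cap\mathcal N$ contains a point whose $p$-divisible group is minimal.
\item Let $Z$ be an irreducible component of the intersection of a stratum of level $m$ and the supersingular locus. Then $\overline Z$ contains a point whose leaf consists of $m$-minimal elements.
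\end{enumerate}
\end{cor}

\begin{proof}
Choose a point of $Z$ lying on no other component of the intersection. Let $b$ be an element of its leaf, and let $S$ be the stratum of $b$ of the relevant level. Rapoport--Zink uniformization (\cite[Chapter 6]{RZ}, \cite[\S3]{Zhu}) gives a morphism $X_{KbK}(b)\to\mathcal A_g$. It sends the base point to the chosen point, and each $x$ to a point whose leaf is the set of types of $x$. An irreducible component $X$ of $X_S(b)$ through the base point is therefore mapped into $Z$. As $KbK$ is closed, $\overline X$ lies in $X_{KbK}(b)$ and is mapped into $\overline Z$. Both assertions now follow from Theorem \ref{thmC}.
\end{proof}

Part (1) strengthens the theorem of Harashita \cite{Har}, which places such a point in the closure of the whole Ekedahl--Oort stratum.

\end{document}
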